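\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{againA}{Theorem~\ref{thm:complete}}
\newtheorem*{againB}{Theorem~\ref{thm:main}}
\newtheorem*{againC}{Theorem~\ref{thm:lattice}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tops}{\mathrm{top}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\tog}{\mathrm{tog}}
\newcommand{\row}{\mathrm{row}}
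\newcommand{\lperp}[1]{{}^{\perp}#1}

\title{Slicing Tight Orthogonal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an acyclic directed graph. Thomas and Williams proved that rowmotion on the independence poset of $G$ is both a product of flips and a product of toggles. We give a short proof from the definitions. Cutting a tight orthogonal pair at each position of a linear extension gives a sequence of independent sets, in which consecutive terms differ by a toggle. A flip moves the cut by one position, and both products telescope.

We also give a direct proof of their theorem that the independence posets which are lattices are exactly the trim lattices. Neither proof uses a recursion on the graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an acyclic directed graph on $n$ vertices. A vertex $g$ is \defn{above} $h$, and $h$ is \defn{below} $g$, if a directed path of positive length leads from $g$ to $h$; this partial order is \defn{$G$-order}. A linear extension $\ell$ lists each vertex after those below it, and a reverse linear extension $\ell'$ lists each vertex after those above it. The objects and the three theorems in this introduction are due to Thomas and Williams~\cite{IP}. Our contribution is the proofs.

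\subsection{Independent sets and tight orthogonal pairs}
A set of vertices is \defn{independent} if it spans no edge.

\begin{definition}\label{def:top}
An \defn{orthogonal pair} consists of two disjoint independent sets $(\D,\U)$ with no edge from $\D$ to $\U$. It is \defn{tight}, or a \defn{top}, if one cannot obtain another orthogonal pair by taking a vertex $v\notin\D\cup\U$ and either putting it into $\D$ in exchange for some elements below $v$, or putting it into $\U$ in exchange for some elements above $v$. The set given up may be empty. The set of tops is denoted $\tops(G)$.
\end{definition}

Remark~\ref{rem:wording} compares this with the wording in~\cite{IP}, which needs a small correction.

\begin{theorem}[{\cite[Theorem 1.2]{IP}}]\label{thm:complete}
Each independent set of $G$ is the first component of exactly one top, and the second component of exactly one top.
\end{theorem}

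\subsection{Flips and toggles}
Two operations change a top at a vertex. The first keeps the graph fixed.

\begin{definition}\label{def:flip}
Let $x=(\D,\U)$ be a top. If $g\notin\D\cup\U$, set $\flip_g(x)=x$. Otherwise the \defn{flip} $\flip_g(x)$ is built as follows. Remove from $\D$ the vertices below $g$, remove from $\U$ the vertices above $g$, and transfer $g$ to the other set. Visit the vertices below $g$ in the order $\ell'$, adding each to the first set if the pair remains orthogonal. Then visit the vertices above $g$ in the order $\ell$, adding each to the second set if the pair remains orthogonal.
\end{definition}

The second operation changes the graph. We need it only at maximal vertices.

\begin{definition}\label{def:toggle}
For $g$ maximal in $G$-order, let $\tog_g(G)$ be $G$ with the edges at $g$ reversed. The \defn{toggle} $\tog_g\colon\tops(G)\to\tops(\tog_g(G))$ sends $(\D,\U)$ to the top whose second component is $\U\cup\{g\}$ if $g\in\D$, and $\U\setminus\{g\}$ if $g\notin\D$.
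\end{definition}

These are the maps of~\cite[Algorithm 3 and Theorem 5.1]{IP}. We check in Section~\ref{sec:flips} that they are well defined.

\subsection{Rowmotion}
By Theorem~\ref{thm:complete}, there is a permutation $\row$ of $\tops(G)$, called \defn{rowmotion}, that sends $(\D,\U)$ to the top with second component $\D$. The main theorem says that it can be computed \defn{in slow motion}, by flips, and \defn{by deformotion}, by toggles. In a product indexed by a list, the first entry of the list acts first.

\begin{theorem}[{\cite[Theorem 1.8]{IP}}]\label{thm:main}
For every linear extension $\ell$ and every reverse linear extension $\ell'$ of $G$-order,
\[\row=\prod_{g\in\ell}\flip_g=\prod_{g\in\ell'}\tog_g.\]
\end{theorem}

Slow motion goes back to Cameron and Fon-Der-Flaass for distributive lattices~\cite{CF}, and was extended to trim lattices in~\cite{RSM}. The proof in~\cite{IP} follows that of~\cite{RSM}. It splits the independence poset into two intervals, identifies them with the independence posets of two smaller graphs, and runs an induction with three cases. The toggles are obtained from the same decomposition.

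We use neither the decomposition nor the partial order. Number the vertices $1,\dots,n$ along $\ell$, and define the $i$th \defn{slice} of $x=(\D,\U)$ to be
\begin{equation}\label{eq:slice}
\sigma_i(x)=\{u\in\U: u\le i\}\cup\{d\in\D: d>i\}\qquad(0\le i\le n),
\end{equation}
so that $\sigma_0(x)=\D$ and $\sigma_n(x)=\U$. For an independent set $\I$, put
\[t_g(\I)=\begin{cases}\I&\text{if $g$ has a neighbor in $\I$,}\\ \I\mathbin{\triangle}\{g\}&\text{otherwise.}\end{cases}\]
This involution is Striker's toggle on independent sets~\cite{Striker}; it does not depend on the orientation. Theorems~\ref{thm:complete} and~\ref{thm:main} come from the two identities
\[\sigma_i=t_i\circ\sigma_{i-1}\qquad\text{and}\qquad\sigma_i\circ\flip_i=\sigma_{i-1}.\]

The closest precedent is the work of Joseph~\cite{Joseph}. For a poset, he writes rowmotion as a product of antichain toggles and writes order ideal toggles as conjugates of antichain toggles. That $\tog_g$ acts as $t_g$ on one component is observed in~\cite[Section 5]{IP}, and the proof of deformotion there already follows the elements of $\D$ as they pass into $\U$. What we add is that the slices characterize tops and also control flips.

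\subsection{Independence lattices}
A flip of $(\D,\U)$ at $g$ is \defn{upward} if $g\in\U$. The \defn{independence poset} is $\tops(G)$, with $x\le y$ when a sequence of upward flips leads from $x$ to $y$. The other central result of~\cite{IP} compares it with Markowsky's lattice $\LL(G)$ of maximal orthogonal pairs~\cite{Markowsky} and with Thomas's trim lattices~\cite{Thomas}. Both are recalled in Section~\ref{sec:trim}.

\begin{theorem}[{\cite[Theorems 1.6, 1.7 and Corollary 4.7]{IP}}]\label{thm:lattice}
The poset $\tops(G)$ is a lattice if and only if $\LL(G)$ is trim, and then $\tops(G)\simeq\LL(G)$. Hence an independence poset that is a lattice is trim, and each trim lattice is isomorphic to $\tops(G)$ for a graph $G$ that is unique up to isomorphism.
\end{theorem}

The original proof draws on the recursive structure of trim lattices and on their spines, as developed in~\cite{RSM}. We replace these by a test for comparing two tops (Lemma~\ref{lem:order}). We retain the overlap criterion of~\cite{RSM}, of which we include a proof, and a counting argument from~\cite[Theorem 4.6]{IP}. The only result we quote without proof is Markowsky's representation theorem.

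\subsection{Organization of the paper}
Section~\ref{sec:tops} characterizes tops by their slices and proves Theorem~\ref{thm:complete}. Section~\ref{sec:flips} treats flips and toggles, and Section~\ref{sec:row} deduces Theorem~\ref{thm:main}. Section~\ref{sec:trim}, which is not needed for rowmotion, proves Theorem~\ref{thm:lattice}.

\section{Tight Orthogonal Pairs}\label{sec:tops}

From now on the vertices are numbered $1,\dots,n$ along a linear extension, so every edge points to a smaller number. Inequalities between vertices refer to this numbering, while ``above'' and ``below'' refer to $G$-order.

Given any pair $(\D,\U)$ of sets of vertices, call $v$ \defn{free} if there is no edge from $\D$ to $v$ and no edge from $v$ to $\U$. A pair of disjoint sets is an orthogonal pair exactly when all elements of both sets are free.

\begin{lemma}\label{lem:free}
An orthogonal pair $(\D,\U)$ is tight if and only if every free vertex lies in $\D\cup\U$.
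\end{lemma}

\begin{proof}
Let $v\notin\D\cup\U$. If $v$ is free, it can be put into $\D$ in exchange for the elements of $\D$ to which it has an edge. Conversely, suppose $v$ can be put into $\D$ in exchange for a set $S$ of vertices below $v$. There is then no edge from $v$ to $\U$ or from $\D\setminus S$ to $v$, and there is none from $S$ to $v$ by acyclicity. So $v$ is free. An exchange in $\U$ is symmetric.
\end{proof}

Thus $(\D,\U)$ is a top if and only if $\D\sqcup\U$ is its set of free vertices. This is the test made by the greedy algorithms of~\cite{IP}; compare also the proof of~\cite[Theorem 6.6]{DW}. We now restate it in terms of the slices~\eqref{eq:slice}.

\begin{lemma}\label{lem:slices}
A pair $x=(\D,\U)$ of sets of vertices is a top if and only if its slices are independent and
\begin{equation}\label{eq:toggle}
\sigma_i(x)=t_i(\sigma_{i-1}(x))\qquad\text{for }1\le i\le n.
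\end{equation}
\end{lemma}

\begin{proof}
An edge within a slice lies in $\D$, lies in $\U$, or goes from $\D$ to $\U$. The slices of a top are therefore independent, and we may assume that those of $x$ are.

The slices $\sigma_{i-1}(x)$ and $\sigma_i(x)$ agree away from $i$. The first contains $i$ when $i\in\D$, and the second when $i\in\U$. In both, the neighbors of $i$ are the $d\in\D$ with $d\to i$ and the $u\in\U$ with $i\to u$. If $i$ is not free, it has such a neighbor, so it lies in neither $\D$ nor $\U$, and~\eqref{eq:toggle} holds at $i$. If $i$ is free, it has no such neighbor, and~\eqref{eq:toggle} says that $i$ lies in exactly one of $\D$ and $\U$. Now apply Lemma~\ref{lem:free}.
\end{proof}

Theorem~\ref{thm:complete} consists of the cases $i=0$ and $i=n$ of the following statement.

\begin{againA}[for all slices]
Each $\sigma_i$ is a bijection from $\tops(G)$ to the set of independent sets of $G$.
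\end{againA}

\begin{proof}
The $t_k$ are involutions, so an independent set $\I$ is the $i$th term of exactly one sequence of independent sets $\I_0,\dots,\I_n$ with $\I_k=t_k(\I_{k-1})$ for all $k$. Membership of $k$ can change only at step $k$, so this is the sequence of slices of $(\I_0,\I_n)$. By Lemma~\ref{lem:slices}, that pair is the unique top with $i$th slice $\I$.
\end{proof}

\begin{remark}\label{rem:wording}
In~\cite[Definition 1.1]{IP}, disjointness is tacit and an exchange gives up at most one element. Taken literally, this admits too many pairs. For the graph with edges $5\to3$, $4\to3$, $3\to2$, $3\to1$, both $(\{3\},\{4,5\})$ and $(\{1,2\},\{4,5\})$ would be tight, and rowmotion would not be defined.

The pairs with which~\cite{IP} actually works are the outputs of its Algorithms~1 and~2, and these are exactly our tops. Indeed, Algorithm~1 starts from $\U$ and, for $k=n,\dots,1$, puts $k$ into $\D$ when $k$ is free and not in $\U$; this is the condition of Lemma~\ref{lem:free} solved for $\D$. Algorithm~2 is dual. Moreover, our tops are tight in the literal sense. So the two readings agree on every graph for which the literal one gives unique completions.
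\end{remark}

\section{Flips and Toggles}\label{sec:flips}

\begin{lemma}\label{lem:flip}
If $x$ is a top, then so is $\flip_i(x)$, and
\begin{equation}\label{eq:flip}
\sigma_i(\flip_i(x))=\sigma_{i-1}(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(\D,\U)$. The flip leaves the first set unchanged at the vertices $k>i$, leaves the second set unchanged at the vertices $k<i$, and puts $i$ in the second set exactly when $i\in\D$. This is~\eqref{eq:flip}.

To see that the result is a top, we may assume $i\in\D\cup\U$. After the removals and the transfer the pair is orthogonal, because $i$ is free and its neighbors in both sets are gone. The additions keep it orthogonal. By Lemma~\ref{lem:free}, it remains to show that a vertex $v$ in neither final set is not free.

If $v$ is below $i$, then the first set had no element below $v$ when $v$ was visited. So $v$ was rejected because it was not free, and further additions cannot make it free. The same holds, dually, for $v$ above $i$. If $v$ is incomparable with $i$, then $v\notin\D\cup\U$, so there is an edge $d\to v$ with $d\in\D$ or an edge $v\to u$ with $u\in\U$. Such a $d$ is neither $i$ nor below $i$, and such a $u$ is neither $i$ nor above $i$. Hence it stays in its set throughout.
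\end{proof}

The last case shows that it makes no difference if the vertices incomparable with $i$ are visited too, as they are in~\cite[Algorithm 3]{IP}. Since $\sigma_i$ is injective, \eqref{eq:flip} shows that the flip does not depend on the orders used in Definition~\ref{def:flip}.

\begin{lemma}\label{lem:toggle}
For $g$ maximal, the second component of $\tog_g(\D,\U)$ is $t_g(\U)$.
\end{lemma}

\begin{proof}
Choose the numbering so that $g=n$. The set prescribed by Definition~\ref{def:toggle} is $\sigma_{n-1}(\D,\U)$, which is $t_n(\U)$ by~\eqref{eq:toggle}. In particular it is independent, so it determines a top of $\tog_g(G)$ by Theorem~\ref{thm:complete}.
\end{proof}

\section{Rowmotion on Independence Posets}\label{sec:row}

\begin{againB}
For every linear extension $\ell$ and every reverse linear extension $\ell'$ of $G$-order,
\[\row=\prod_{g\in\ell}\flip_g=\prod_{g\in\ell'}\tog_g.\]
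\end{againB}

\begin{proof}
Let $x=(\D,\U)$ be a top. We show that each product sends $x$ to a top of $G$ with second component $\D$.

\emph{Slow motion.} Number the vertices so that $\ell=(1,\dots,n)$. By~\eqref{eq:flip},
\[\sigma_n(\flip_n\cdots\flip_1(x))=\sigma_{n-1}(\flip_{n-1}\cdots\flip_1(x))=\dots=\sigma_0(x)=\D.\]

\emph{Deformotion.} Number the vertices so that $\ell'=(n,\dots,1)$. After toggling at $n,\dots,i+1$, the reversed edges are those between $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$. So $i$ is maximal when its turn comes, and the final graph is $G$. By Lemma~\ref{lem:toggle} and~\eqref{eq:toggle}, the final second component is
\[t_1\cdots t_n(\sigma_n(x))=t_1\cdots t_{n-1}(\sigma_{n-1}(x))=\dots=\sigma_0(x)=\D.\qedhere\]
\end{proof}

\begin{example}
On the path $4\to3\to2\to1$, the top $(\{3\},\{1,4\})$ has slices $\{3\}$, $\{1,3\}$, $\{1,3\}$, $\{1\}$, $\{1,4\}$. Read backwards, these are the second components met during deformotion. In slow motion, the flips at $2$ and $4$ do nothing, and
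\[(\{3\},\{1,4\})\xrightarrow{\ \flip_1\ }(\{1,3\},\{4\})\xrightarrow{\ \flip_3\ }(\{2\},\{3\}).\]
After the flip at $i$, the $i$th slice is always $\{3\}$.
\end{example}

The two identities also extend Joseph's isomorphism~\cite{Joseph} from posets to all acyclic graphs. Groups generated by flips are studied in~\cite{AW}.

\begin{corollary}
We have $\sigma_0\circ\flip_i\circ\sigma_0^{-1}=t_1\cdots t_{i-1}t_it_{i-1}\cdots t_1$. Thus flips are involutions, and $\sigma_0$ identifies the group they generate with $\langle t_1,\dots,t_n\rangle$.
\end{corollary}

\begin{proof}
Substitute $\sigma_k=t_k\cdots t_1\sigma_0$ into $\flip_i=\sigma_i^{-1}\sigma_{i-1}$. The resulting formulas can be solved successively for $t_1,t_2,\dots,t_n$.
\end{proof}

\section{Trim Lattices and Maximal Orthogonal Pairs}\label{sec:trim}

For sets of vertices, write $X\perp Y$ if they are disjoint and no edge goes from $X$ to $Y$. Let $X^\perp$ be the largest set with $X\perp X^\perp$, and $\lperp{Y}$ the largest set with $\lperp{Y}\perp Y$. We write $\D_x$ and $\U_x$ for the components of a top $x$.

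\subsection{Comparing tops}
An upward flip at $i$ moves $i$ from $\U_x$ to $\D_x$, without changing $\D_x$ after $i$ or $\U_x$ before $i$. It therefore increases $\sum_{d\in\D_x}2^d$, so $\tops(G)$ is indeed a poset. For the same reason, with $\max\emptyset=0$ and $\min\emptyset=n+1$,
\begin{equation}\label{eq:monotone}
x\le y\quad\Longrightarrow\quad\max\D_x\le\max\D_y\ \text{ and }\ \min\U_x\le\min\U_y.
\end{equation}

\begin{lemma}\label{lem:order}
If $y$ is an upward flip of $x$, then $\D_x\perp\U_y$. If $x$ and $y$ are any tops with $\D_x\perp\U_y$, then $x\le y$.
\end{lemma}

\begin{proof}
Let $y$ be the upward flip of $x$ at $i$, and let $d\in\D_x$. If $d>i$, then $d\in\D_y$. If $d<i$, then $\U_x$ and $\U_y$ agree on $\{1,\dots,d\}$. Either way $\{d\}\perp\U_y$.

For the second claim, use downward induction on $x$. If $x\neq y$, let $i$ be the least vertex in $\U_x\mathbin{\triangle}\U_y$. Were $i$ in $\U_y$, it would lie in $\D_x^\perp$ and have no edge to $\U_x$, so Lemma~\ref{lem:free} would put it in $\U_x$. Hence $i\in\U_x$, and $z=\flip_i(x)>x$. The elements $d>i$ of $\D_z$ lie in $\D_x$, and $\U_z$ agrees with $\U_y$ on $\{1,\dots,i\}$. So $\D_z\perp\U_y$, and $z\le y$ by induction.
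\end{proof}

\subsection{Trim lattices}
A \defn{maximal orthogonal pair} is a pair $y=(y_\JJ,y_\MM)$ of sets of vertices with $y_\MM=y_\JJ^\perp$ and $y_\JJ=\lperp{y_\MM}$. Ordered by inclusion of first components, these pairs form a lattice $\LL(G)$. Meets intersect first components, joins intersect second components, and $y\le z$ if and only if $y_\JJ\perp z_\MM$.

A finite lattice is \defn{extremal} if its length equals both its number of join-irreducibles and its number of meet-irreducibles. Markowsky's representation theorem states that $\LL(G)$ is extremal of length $n$, and that each extremal lattice is isomorphic to $\LL(G)$ for an acyclic $G$ that is unique up to isomorphism~\cite{Markowsky}; see~\cite[Section 2.3]{RSM} for this formulation.

An element $c$ is \defn{left modular} if $(y\vee c)\wedge z=y\vee(c\wedge z)$ whenever $y\le z$. An extremal lattice is \defn{trim} if it has a maximal chain of left modular elements. Call $\LL(G)$ \defn{overlapping} if $y_\MM\cap z_\JJ\ne\emptyset$ whenever $y<z$. The next lemma is from~\cite[Theorem 3.4]{RSM}; the proof uses the standard labelling by a left modular chain.

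\begin{lemma}\label{lem:overlap}
$\LL(G)$ is trim if and only if it is overlapping.
\end{lemma}

\begin{proof}
Suppose $\LL(G)$ is overlapping. The pairs $(\{1,\dots,i\},\{i+1,\dots,n\})$ form a maximal chain. If one of them, $c$, were not left modular, we would have $y\vee(c\wedge z)<(y\vee c)\wedge z$ for some $y\le z$. An overlapping vertex $g$ would lie in each of $y_\MM$, $(c\wedge z)_\MM$, $(y\vee c)_\JJ$ and $z_\JJ$. But $g\in c_\JJ$ gives $g\in(c\wedge z)_\JJ$, and $g\in c_\MM$ gives $g\in(y\vee c)_\MM$. Both are impossible.

Conversely, let $c_0\lessdot\dots\lessdot c_r$ be a maximal chain of left modular elements. Label a relation $y<z$ by the least $i$ with $c_i\wedge z\not\le y$. Left modularity gives $(y\vee c_{i-1})\wedge z=y$, so
\begin{equation}\label{eq:label}
c_i\wedge z\not\le y\vee c_{i-1}.
\end{equation}
It follows that $c_i\not\le y\vee c_{i-1}$, whereas $c_i=(c_i\wedge z)\vee c_{i-1}\le z\vee c_{i-1}$. Hence no label occurs twice along a chain, and $r=n$. Therefore $(c_k)_\JJ$ and $(c_k)_\MM$ have sizes $k$ and $n-k$ for all $k$, and a single vertex $g$ changes sides between $c_{i-1}$ and $c_i$. The only failure of $(c_i)_\JJ\perp(c_{i-1})_\MM$ is that both sets contain $g$. By~\eqref{eq:label}, the subsets $(c_i)_\JJ\cap z_\JJ$ and $y_\MM\cap(c_{i-1})_\MM$ also fail this relation, so $g\in y_\MM\cap z_\JJ$.
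\end{proof}

\subsection{Trim lattices and independence posets}

\begin{lemma}\label{lem:iso}
If $\LL(G)$ is overlapping, then $\theta(\D,\U)=(\lperp{\U},\D^\perp)$ defines an isomorphism $\tops(G)\simeq\LL(G)$.
\end{lemma}

\begin{proof}
Let $\langle\D\rangle=(\lperp{(\D^\perp)},\D^\perp)$, the least element of $\LL(G)$ whose first component contains $\D$. For a top $(\D,\U)$ we have $\langle\D\rangle\le(\lperp{\U},(\lperp{\U})^\perp)$. Lemma~\ref{lem:free} says that $\D^\perp\cap\lperp{\U}=\emptyset$, so these two elements do not overlap and must be equal. Thus $\theta(\D,\U)=\langle\D\rangle\in\LL(G)$, and $\theta(x)\le\theta(y)$ if and only if $\D_x\perp\U_y$. By Lemma~\ref{lem:order}, $\theta$ preserves and reflects the order.

Given $z\in\LL(G)$, run through $z_\JJ$ in decreasing order, selecting each vertex that receives no edge from those already selected. The selected set $\D$ is independent, so $\langle\D\rangle$ is in the image of $\theta$ by Theorem~\ref{thm:complete}. Since $\langle\D\rangle\le z$ and $\D^\perp\cap z_\JJ=\emptyset$, we have $\langle\D\rangle=z$.
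\end{proof}

\begin{againC}
The poset $\tops(G)$ is a lattice if and only if $\LL(G)$ is trim, and then $\tops(G)\simeq\LL(G)$. Hence an independence poset that is a lattice is trim, and each trim lattice is isomorphic to $\tops(G)$ for a graph $G$ that is unique up to isomorphism.
\end{againC}

\begin{proof}
The second sentence follows from the first and Markowsky's theorem. By Lemmas~\ref{lem:overlap} and~\ref{lem:iso}, it suffices to assume that $\tops(G)$ is a lattice and to prove that $\LL(G)$ is overlapping. Let $j_g$ be the top with first component $\{g\}$, and $m_g$ the top with second component $\{g\}$.

We first show that $j_g\not\le m_g$. Let $c_i$ be the top whose $i$th slice is empty, so that its components lie in $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$. Lemma~\ref{lem:order} gives $j_g\le c_g$, $c_{g-1}\le c_g$ and $c_{g-1}\le m_g$. If also $j_g\le m_g$, then $w=j_g\vee c_{g-1}$ satisfies
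\[j_g\le w\le c_g\qquad\text{and}\qquad c_{g-1}\le w\le m_g.\]
By~\eqref{eq:monotone}, $\max\D_w=g=\min\U_w$, although $\D_w$ and $\U_w$ are disjoint.

Next let $x<y$, and let $g$ be the first vertex flipped on an upward path from $x$ to $y$. Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:separate}
x\le m_g\qquad\text{and}\qquad j_g\le\flip_g(x)\le y.
\end{equation}
As $j_g\not\le m_g$, we get $j_g\not\le x$ and $y\not\le m_g$. So every top is a join of elements $j_g$ and a meet of elements $m_g$.

Define a graph $H$ on the vertices of $G$ by $g\to h$ when $g\ne h$ and $j_g\not\le m_h$. By Lemma~\ref{lem:order}, $H$ is a subgraph of $G$. In $H$ we have $X\perp Y$ if and only if $\bigvee_{g\in X}j_g\le\bigwedge_{h\in Y}m_h$. Hence
\[x\mapsto(\{g:j_g\le x\},\{h:x\le m_h\})\]
is an isomorphism $\tops(G)\simeq\LL(H)$, and $\LL(H)$ is overlapping by~\eqref{eq:separate}. Lemma~\ref{lem:iso}, applied to $H$, gives $|\tops(H)|=|\tops(G)|$. By Theorem~\ref{thm:complete}, $H$ and $G$ have equally many independent sets. Deleting an edge creates a new independent set, so $H=G$.
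\end{proof}

\begin{thebibliography}{9}

\bibitem{AW} B.~Adenbaum and A.~Wilson, \emph{Coloring groups}, Discrete Math. Theor. Comput. Sci. \textbf{26} (2024), no.~2, Paper 9. arXiv:2312.03092.

\bibitem{CF} P.~J. Cameron and D.~G. Fon-Der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem{DW} C.~Defant and N.~Williams, \emph{Semidistrim lattices}, Forum Math. Sigma \textbf{11} (2023). arXiv:2111.08122.

\bibitem{Joseph} M.~Joseph, \emph{Antichain toggling and rowmotion}, Electron. J. Combin. \textbf{26} (2019), no.~1. arXiv:1709.09331.

\bibitem{Markowsky} G.~Markowsky, \emph{Primes, irreducibles and extremal lattices}, Order \textbf{9} (1992), 265--290.

\bibitem{Striker} J.~Striker, \emph{Rowmotion and generalized toggle groups}, Discrete Math. Theor. Comput. Sci. \textbf{20} (2018), no.~1. arXiv:1601.03710.

\bibitem{Thomas} H.~Thomas, \emph{An analogue of distributivity for ungraded lattices}, Order \textbf{23} (2006), 249--269.

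\bibitem{IP} H.~Thomas and N.~Williams, \emph{Independence posets}, J. Comb. \textbf{10} (2019), 545--578. Numbering follows arXiv:1805.00815.

\bibitem{RSM} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 1149--1178. arXiv:1712.10123.

\end{thebibliography}

\end{document}
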